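# A short local proof of the sign formula for linear periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anandavardhanan, Lu, Matringe, Sécherre and Yang proved that the normalizer acts on a linear or twisted linear period of a generic representation $\pi$ of $\mathrm{GL}_m(D)$ by $(-1)^m\epsilon(\phi_\pi)$. We give a short proof of their full theorem over all local fields of characteristic zero. The sign comes from one application of the Godement–Jacquet functional equation and an elementary lemma on equivariant distributions. The same argument computes the sign for every distinguished irreducible representation whose $L$-factor is finite at $1/2$.

## 1. Introduction

Let $F$ be a local field of characteristic zero and $D$ a central division algebra of dimension $d^2$ over $F$. Put $A=M_m(D)$, $G=A^\times$ and $n=md$. Let $\delta\in G$ be noncentral with $\kappa=\delta^2\in F^\times$, and let $H$ be its centralizer in $G$. Assume that the normalizer of $H$ contains an element $u\notin H$.

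Representations are smooth and admissible. If $F$ is archimedean, they are Casselman–Wallach representations and linear forms are continuous. We call $\pi$ *distinguished* if $\mathrm{Hom}_H(\pi,\mathbb C)\ne0$. "Discrete series" means irreducible and essentially square-integrable.

An irreducible $\pi$ has *generic transfer* if $\pi=\sigma_1\times\dots\times\sigma_r$ for discrete series $\sigma_i$ such that the product of their Jacquet–Langlands transfers is irreducible, hence generic. Its Langlands parameter is $\phi_\pi=\bigoplus\phi_{\sigma_i}$. For any other irreducible $\pi$, the same formula applied to its standard module defines $\phi_\pi$. Fix a nontrivial character $\psi$ of $F$.

**Theorem A** ([ALMSY, Theorem 1.1]). *Let $\pi$ be irreducible and distinguished, with generic transfer. Then:*

1. *$\phi_\pi$ is symplectic.*
2. *$\mathrm{Hom}_H(\pi,\mathbb C)$ is one-dimensional.*
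3. *$u$ acts on this line by $(-1)^m\epsilon(\frac12,\phi_\pi,\psi)$, which does not depend on $\psi$.*

### Previous work

For $p$-adic $F$, the sign was computed by Prasad [Pr] when $n=2$, and by Lapid and Mao [LM] when $D=F$ and $\kappa$ is a square.

The only general proof I know is that of [ALMSY]. Over $p$-adic fields it reduces to cuspidal representations, using the classification of distinguished standard modules and open and closed intertwining periods. The Steinberg representation needs a separate argument. The cuspidal case uses globalization, a relative trace formula, an unramified computation and Friedberg–Jacquet integrals. For parts 1 and 2, that paper also extends Friedberg–Jacquet integrals and Bernstein–Zelevinsky derivatives to inner forms. Archimedean fields are treated separately.

The idea of combining a functional equation with Poisson summation goes back to Deligne [De], and was developed in [Pr], [Ok] and [Of]. In [ALMSY] it is used for real discrete series, and sketched for relatively cuspidal representations under a restriction on $G$. A version over finite fields is in [KMS]. These arguments unfold a zeta integral over $H\backslash G$, which restricts the representations they can treat.

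### What is new

We replace the unfolding by a statement about all $H$-equivariant distributions on $A$ (Proposition 2). This gives the following theorem, proved in §§2–3.

**Theorem B.** *Let $\pi$ be any distinguished irreducible representation of $G$ such that $L(s,\phi_\pi)$ has no pole at $s=\frac12$. Then $\gamma(\frac12,\phi_\pi,\psi)=\pm1$, and*
$$\ell\circ\pi(u)=(-1)^m\,\gamma(\tfrac12,\phi_\pi,\psi)\,\ell\qquad\text{for all }\ell\in\mathrm{Hom}_H(\pi,\mathbb C).$$

The proof uses no classification of distinguished representations, no multiplicity one and no self-duality. It also covers nongeneric representations, which Theorem A does not.

The rest of Theorem A needs two applications of Casselman's criterion (§§4–5). The first adapts an archimedean argument of Suzuki and Tamori ([ST] and their appendix to [ALMSY]) so that it treats all $F$ and all $\delta$ at once.

### What is quoted

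No result of [ALMSY] is used. General tools are stated where they are needed. We also quote two earlier theorems on distinction, both of which are inputs to [ALMSY] as well.

**(D1)** *For irreducible $\pi$, $\dim\mathrm{Hom}_H(\pi,\mathbb C)\cdot\dim\mathrm{Hom}_H(\pi^\vee,\mathbb C)\le1$.*

For $\kappa$ a square, see [JR], [AG] and [Zh, Proposition 4.3, Remark 4.7]. Otherwise see [Gu] and [BM, §§3, 4, 6].

**(D2)** *Let $F$ be $p$-adic. A discrete series $\sigma$ of $G$ has symplectic parameter in each of these cases:*

- *(a) $\kappa$ is not a square and $\sigma$ is distinguished* ([Xu], [SX]).
- *(b) $m=2k$ and $\sigma$ has a Shalika functional* ([BW, Theorems 6.1, 6.2]).

A Shalika functional is a nonzero linear form transforming by $\psi(\mathrm{Trd}\,x)$ under $\begin{pmatrix}g&gx\\0&g\end{pmatrix}$, for $g\in\mathrm{GL}_k(D)$ and $x\in M_k(D)$.

Neither (D1) nor (D2) is used to show that $u$ acts by $(-1)^m\gamma(\frac12,\phi_\pi,\psi)$ in Theorem A. They serve for parts 1 and 2, and part 1 then lets us write $\epsilon$ in place of $\gamma$.

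### Notation

Let $\theta=\mathrm{Ad}(\delta)$ and $B=A^\theta$, so $H=B^\times$. The element $u$ normalizes $B$ and acts nontrivially on its centre $F[\delta]$. Hence $u\delta u^{-1}=-\delta$. It follows that $u^2\in H$, that $\mathrm{Trd}\,\delta=0$, that $n$ is even, and that
$$A=B\oplus Bu,\qquad Bu=uB.$$
These summands are the eigenspaces of $\theta$, so they are orthogonal for the form $\mathrm{Trd}(xy)$. If $\kappa$ is a square, we rescale $\delta$ so that $\kappa=1$. In that case $H\simeq\mathrm{GL}_{m/2}(D)^2$.

Give $A$ and $B$ the self-dual measures for $\psi(\mathrm{Trd}(xy))$. Put
$$\nu(g)=|\mathrm{Nrd}\,g|_F,\qquad \|g\|=\nu(g)^{n/2}.$$
Multiplication by $g\in G$ on either side scales the measure of $A$ by $\|g\|^2$. Therefore multiplication by $h\in H$ scales the measure of $B$ by $\|h\|$. So $d^\times h=\|h\|^{-1}dh$ is a two-sided Haar measure on $H$. It is invariant under inversion and under $\mathrm{Ad}(u)$.

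## 2. Equivariant distributions on $A$

Call a tempered distribution $T$ on $A$ *equivariant* if
$$T(\Phi(h\,\cdot))=\|h\|^{-1}T(\Phi)\qquad(h\in H,\ \Phi\in\mathcal S(A)).$$

The algebra $B$ is a product of one or two algebras $M_k(C)$, with $C$ a division algebra. Accordingly the left $B$-module $A\simeq B^2$ has one or two components $M_{k\times2k}(C)$. Let $A^\circ$ be the open set where each component has full rank. Equivalently, $x\in A^\circ$ when $b\mapsto bx$ is injective on $B$.

The set $A^\circ$ contains $G$ as a dense subset. The group $H$ acts freely and properly on $A^\circ$. The quotient is a product of Grassmannians, so it is compact.

**Lemma 1.** *An equivariant distribution that vanishes on $A^\circ$ is zero.*

*Proof.* Suppose $T\neq0$. Choose $x_0$ in its support with the sum of the ranks of its components maximal. Some component, say the first, has rank $r<k$. After permuting rows and columns, its upper left $r\times r$ block is invertible.

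Let $\Omega\subset A$ be the open set where this block is invertible and the second component, if there is one, has rank at least its rank at $x_0$. On $\Omega$ the first component is uniquely
$$\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}a&b\\0&z\end{pmatrix},\qquad y\in M_{(k-r)\times r}(C),\quad z\in M_{(k-r)\times(2k-r)}(C).$$
Its rank is $r+\operatorname{rank}z$. So $T|_\Omega$ is nonzero and supported on $z=0$. Write $w$ for all the coordinates other than $y$ and $z$.

The elements $\begin{pmatrix}1&0\\ *&1\end{pmatrix}$ of $H$ translate $y$ and fix $T$. Hence $T|_\Omega=dy\otimes S$ for a distribution $S$ in $(z,w)$ supported on $z=0$.

For $t\in F^\times$, the element $h=\mathrm{diag}(1_r,t1_{k-r})$ sends $(y,z,w)$ to $(ty,tz,w)$. Put $c=\dim_FC$. Then $\|h\|=|t|_F^{ck(k-r)}$, while $dy$ scales by $|t|_F^{cr(k-r)}$. Equivariance gives, for every test function $\varphi$,
$$S(\varphi)=|t|_F^{c(k-r)^2}\,S\big(\varphi(tz,w)\big).$$

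Fix a test function $\beta(z)$ equal to $1$ near $0$. The last factor equals $S(\beta(z)\varphi(tz,w))$, which has a finite limit as $t\to0$. So $S(\varphi)=0$, a contradiction. ∎

Define a continuous map $R:\mathcal S(A)\to C^\infty(A^\circ)$ by
$$R\Phi(x)=\int_B\Phi(bx)\,db=\int_H\Phi(hx)\,\|h\|\,d^\times h.$$
The next statement is of the same kind as Rallis's theorem on coinvariants of the Weil representation [Ra].

**Proposition 2.** *If $T$ is equivariant, then $T(\Phi)$ depends only on the restriction of $R\Phi$ to $G$.*

*Proof.* Since $H\backslash A^\circ$ is compact, some nonnegative function in $C_c^\infty(A^\circ)$ is positive somewhere on every orbit. Dividing it by its integral over $H$ gives $\rho\in C_c^\infty(A^\circ)$ with $\int_H\rho(hx)\,d^\times h=1$ on $A^\circ$.

Put $T'(\Phi)=T(\rho\cdot R\Phi)$. This is an equivariant tempered distribution, because $R(\Phi(h\,\cdot))=\|h\|^{-1}R\Phi$. For $\Phi\in C_c^\infty(A^\circ)$,
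$$T'(\Phi)=\int_H\|h\|\,T\big(\rho\cdot\Phi(h\,\cdot)\big)\,d^\times h=\int_HT\big(\rho(h^{-1}\cdot)\,\Phi\big)\,d^\times h=T(\Phi).$$
By properness these integrals run over a compact set, so they commute with $T$.

Lemma 1 now gives $T=T'$. Finally, $R\Phi$ is determined by its values on the dense subset $G$. ∎

## 3. Proof of Theorem B

Put $\widehat\Phi(y)=\int_A\Phi(x)\psi(\mathrm{Trd}(xy))\,dx$. We use Godement–Jacquet theory in the following form.

**(GJ)** *Let $\pi$ be irreducible, $v\in\pi$, $v^\vee\in\pi^\vee$ and $\Phi\in\mathcal S(A)$. The integral*
$$Z(s,\Phi,v,v^\vee)=\int_G\Phi(g)\langle\pi(g)v,v^\vee\rangle\,\nu(g)^{s+\frac{n-1}2}\,d^\times g$$
*converges for $\mathrm{Re}\,s\gg0$. Its quotient by $L(s,\phi_\pi)$ is entire, and is continuous in $(\Phi,v,v^\vee)$ if $F$ is archimedean. As meromorphic functions,*
$$\int_G\widehat\Phi(g)\langle\pi(g^{-1})v,v^\vee\rangle\,\nu(g)^{1-s+\frac{n-1}2}\,d^\times g=(-1)^{m(d-1)}\gamma(s,\phi_\pi,\psi)\,Z(s,\Phi,v,v^\vee),$$
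*where $\gamma(s,\phi,\psi)=\epsilon(s,\phi,\psi)L(1-s,\phi^\vee)/L(s,\phi)$.*

See [GJ, Theorems 3.3, 8.7]. For continuity see [FSX, Theorem 2.1] or [Li], and for compatibility with Jacquet–Langlands see [Ba] and [BR]. Since $md$ is even, $(-1)^{m(d-1)}=(-1)^m$.

Now let $\pi$ be as in Theorem B. Fix $\ell\in\mathrm{Hom}_H(\pi,\mathbb C)$ and $v\in\pi$.

**Step 1: an equivariant distribution.** Since $L(\frac12,\phi_\pi)$ is finite, we can define a linear form $\zeta(\Phi)$ on $\pi^\vee$ by $v^\vee\mapsto Z(\frac12,\Phi,v,v^\vee)$. A change of variables and analytic continuation give
$$\zeta(\Phi(g^{-1}\cdot))=\|g\|\,\pi(g)\zeta(\Phi).$$

It follows that $\zeta(\Phi)$ is a vector of $\pi$. For $p$-adic $F$, it is fixed by an open subgroup. For archimedean $F$, the Dixmier–Malliavin theorem writes $\Phi$ as a finite sum of convolutions with elements of $C_c^\infty(G)$, and these send distribution vectors to smooth vectors. The closed graph theorem then shows that $\zeta:\mathcal S(A)\to\pi$ is continuous.

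Thus $T=\ell\circ\zeta$ is an equivariant tempered distribution.

**Step 2: Poisson summation.** The map $b\mapsto ubu=(ubu^{-1})u^2$ scales the measure of $B$ by $\|u\|^2$. So the self-dual measure on $Bu$, in the coordinate $b$, is $\|u\|\,db$. Fourier inversion on $B$ gives
$$\int_B\widehat\Phi(b)\,db=\|u\|\int_B\Phi(bu)\,db.$$
Apply this to $\Phi(\cdot\,g)$, whose Fourier transform is $\|g\|^{-2}\widehat\Phi(g^{-1}\cdot)$. We get
$$\|ug\|\,R\Phi(ug)=\|g\|^{-1}\int_B\widehat\Phi(g^{-1}b)\,db\qquad(g\in G).\tag{1}$$

**Step 3: two test functions.** Let $f\in C_c^\infty(G)$. Define $\Phi_1,\Phi_2\in\mathcal S(A)$ by
$$\widehat{\Phi_1}(x)=\|x\|^{-1}f(x^{-1}),\qquad\Phi_2(x)=\|x\|^{-1}f(u^{-1}x),$$
where the right sides are extended by zero outside $G$. By (1), for $g\in G$,
$$\|ug\|\,R\Phi_1(ug)=\int_Hf(h^{-1}g)\,d^\times h=\int_Hf(u^{-1}hug)\,d^\times h=\|ug\|\,R\Phi_2(ug).$$
Proposition 2 gives $T(\Phi_1)=T(\Phi_2)$.

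By hypothesis $\gamma(s,\phi_\pi,\psi)^{-1}$ is holomorphic at $\frac12$. Call its value $\gamma_0$. The functional equation for $\Phi_1$ and the defining integral for $\Phi_2$ give
$$\zeta(\Phi_1)=(-1)^m\gamma_0\,\pi(f)v,\qquad\zeta(\Phi_2)=\pi(u)\pi(f)v.$$
The vectors $\pi(f)v$ span $\pi$, so $\ell\circ\pi(u)=(-1)^m\gamma_0\,\ell$. Taking $\ell\ne0$ and using $u^2\in H$, we find $\gamma_0^2=1$. This proves Theorem B. ∎

## 4. Reduction to discrete series

For an algebraic subgroup $J$ of $G$, put $\Delta_J(x)=|\det(\mathrm{Ad}\,x\mid\mathrm{Lie}\,J)|_F$. Fix $t\in F^\times$ with $|t|_F>1$, taking $t=2$ if $F$ is archimedean. We use two standard facts.

**(Br) Bruhat theory** ([BZ], [KV]). *Let $P$ be a parabolic subgroup with Lie algebra $\mathfrak p$, and $\sigma$ a representation of its Levi quotient. Suppose that the normalized induction $\mathrm{Ind}_P^G\sigma$ is distinguished. Then, after replacing $\delta$ by a conjugate and putting $Q=P\cap H$,*
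$$\mathrm{Hom}_Q(\sigma\Delta_P^{1/2}\otimes W,\ \Delta_Q)\ne0.$$
*Here $W=\mathbb C$ if $F$ is $p$-adic. If $F$ is archimedean, $W$ is the space of complex homogeneous polynomials of some degree on the real vector space $A/(\mathfrak p+B)$.*

This is Frobenius reciprocity on an $H$-orbit in $P\backslash G$ that is open in the support of the invariant form. The space $W$ accounts for the highest transverse derivatives.

**(Ca) Casselman's criterion** ([Ca, Theorem 4.4.6], [CM]). *Let $\sigma$ be a unitary discrete series of a Levi subgroup $M$ of $G$, and let $P'=M'U'$ be a parabolic subgroup of $M$. Let $a$ be the value at $t$ of a central cocharacter of $M'$ whose weights on $\mathrm{Lie}\,U'$ are positive. Suppose that a nonzero $U'$-invariant form $\mu$ satisfies $\mu\circ\sigma(a)=\lambda\mu$. Then $|\lambda|\ge\Delta_{P'}(a)^{1/2}$, with equality only if $U'=1$.*

**Proposition 3.** *Let $\sigma_i$ be discrete series with $\nu^{-e_i}\sigma_i$ unitary, for real numbers $e_1\ge\dots\ge e_r$. Suppose that $\sigma_1\times\dots\times\sigma_r$ is distinguished. Then there is an involution $i\mapsto i^*$ of $\{1,\dots,r\}$ such that:*

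- *if $i^*\ne i$, then $\sigma_{i^*}\simeq\sigma_i^\vee$;*
- *if $i^*=i$, then $\sigma_i$ is distinguished by the centralizer of an element $\delta_i$ with $\delta_i^2=\kappa$ and $\mathrm{Trd}\,\delta_i=0$.*

*Proof.* Apply (Br) to $\sigma=\bigotimes\sigma_i$, and let $\mu$ be the resulting nonzero form on $\sigma\otimes W$. We will test its equivariance on one element $a$.

**Step 1: linear algebra.** Let $V_1\subset\dots\subset V_r=D^m$ be the flag stabilized by $P$, and put $V_0=0$. Choose a complement $V_{ij}$ of
$$(V_{i-1}\cap\delta V_j)+(V_i\cap\delta V_{j-1})\quad\text{in}\quad V_i\cap\delta V_j.$$
We can arrange that $\delta V_{ij}=V_{ji}$. For $i=j$ this uses the semisimplicity of $F[\delta]\otimes_FD^{\mathrm{op}}$. As for any two flags, $D^m=\bigoplus V_{ij}$, and this decomposition splits both flags.

Put $m_{ij}=\dim_DV_{ij}$, $\delta_i=\delta|_{V_{ii}}$ and $\tau_i=\mathrm{Trd}\,\delta_i$. If $\kappa$ is not a square, all $\tau_i$ vanish. If $\kappa=1$, the $\tau_i$ are integers with $\sum\tau_i=\mathrm{Trd}\,\delta=0$.

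For $\alpha,\beta\in\{+,0,-\}$, let $A_{\alpha\beta}$ be the sum of the blocks $\mathrm{Hom}_D(V_{kl},V_{ij})$ for which $k-i$ has sign $\alpha$ and $l-j$ has sign $\beta$. Then
$$\theta A_{\alpha\beta}=A_{\beta\alpha},\qquad\mathfrak p=\bigoplus_{\alpha\ne-}A_{\alpha\beta}.$$
The group $M=\prod_i\mathrm{GL}(\bigoplus_jV_{ij})$ is a Levi subgroup of $P$. It has the parabolic subgroup $P'=M'U'$, where $M'=A_{00}^\times$ and $U'=1+A_{0+}$.

**Step 2: the element $a$.** Consider the linear form on $\mathbb R^r$
$$\Lambda(y)=\sum_{i,j}m_{ij}\,e_i\,(y_i+y_j)=\tfrac12\sum_{i,j}m_{ij}(e_i+e_j)(y_i+y_j).$$
It is either identically zero or positive at $(e_1,\dots,e_r)$. That point lies in the closure of the cone $y_1>\dots>y_r$. So there are integers $y_1>\dots>y_r$ with $\Lambda(y)\ge0$.

Let $a$ act on $V_{ij}$ by $t^{y_i+y_j}$. Then $a$ lies in $Q$ and is central in $M'$. Its weights are positive on $A_{0+}$ and $A_{+0}$, and negative on $A_{--}$. The character $\omega=\bigotimes\nu^{e_i}$ of $M$ satisfies
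$$\omega(a)=|t|_F^{d\Lambda(y)}\ge1.\tag{2}$$

**Step 3: modulus characters.** Put $\xi=\Delta_Q\Delta_P^{-1/2}\Delta_{P'}^{-1/2}$ on $M'\cap H$. We claim:
$$\xi(a)\le1,\ \text{ and equality implies that all }\tau_i=0\text{ and that }\xi\text{ is trivial.}\tag{3}$$

The character $\xi^2$ is the absolute value of an algebraic character of the Zariski connected group $M'\cap H=(A_{00}^\theta)^\times$. We compute the differential of that algebraic character at $X\in A_{00}^\theta$.

Put $\mathfrak r=\mathfrak p\cap\theta\mathfrak p$. Then $\mathrm{Lie}\,Q=\mathfrak r^\theta$ and $\mathfrak p=\mathfrak r\oplus A_{0-}\oplus A_{+-}$. Under the trace form, $A_{0-}$ is dual to $A_{0+}$, and $A_{+-}$ is dual to $\theta A_{+-}$. So $\mathrm{ad}\,X$ has opposite traces on $A_{0-}$ and $A_{0+}$, and has trace zero on $A_{+-}$. The differential is therefore
$$2\,\mathrm{tr}(\mathrm{ad}\,X\mid\mathfrak r^\theta)-\mathrm{tr}(\mathrm{ad}\,X\mid\mathfrak r)=\mathrm{tr}(\mathrm{ad}\,X\circ\theta\mid\mathfrak r).$$

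Only the $\theta$-stable blocks $\mathrm{Hom}_D(V_{kk},V_{ii})$, $i\le k$, contribute to this trace. On such a block, a map $w\mapsto xwx'$ has trace $\mathrm{Trd}(x)\mathrm{Trd}(x')$. Writing $X_i=X|_{V_{ii}}$, we find that the differential is
$$\kappa^{-1}\sum_{i<k}\big(\tau_k\,\mathrm{Trd}(X_i\delta_i)-\tau_i\,\mathrm{Trd}(X_k\delta_k)\big).$$

If all $\tau_i$ vanish, $\xi$ is therefore trivial. Otherwise $\kappa=1$. Taking $X_i=2y_i$ and using $\sum\tau_i=0$ gives
$$\log_{|t|_F}\xi(a)=\sum_{i<k}(y_i-y_k)\tau_i\tau_k=-\sum_{j<r}(y_j-y_{j+1})(\tau_1+\dots+\tau_j)^2<0.$$
This proves (3).

**Step 4: comparison of exponents.** Since $\mathfrak p+B$ contains $\theta\mathfrak p$, the space $A/(\mathfrak p+B)$ is a quotient of $A_{--}$. So $a$ is diagonalizable on $W$, and its eigenvalues are real and $>1$ unless $W$ is the space of constants.

Choose an eigenvector $p\in W$ with $\mu'=\mu(\cdot\otimes p)\ne0$ and with eigenvalue $c\ge1$ as large as possible.

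For $w\in A_{0+}$, the unipotent element $q=1+w+\theta w$ lies in $Q$ and projects to $1+w$ in $M$. Since $a^{-j}qa^j\to1$ as $j\to\infty$, the vector $qp-p$ is a sum of eigenvectors with eigenvalues $>c$. By the maximality of $c$, the form $\mu'$ is $U'$-invariant. It also satisfies
$$\mu'\circ\sigma(a)=c^{-1}\xi(a)\,\Delta_{P'}(a)^{1/2}\,\mu'.$$

Apply (Ca) to the unitary representation $\omega^{-1}\sigma$. Together with (2) and (3), this gives
$$1\ \ge\ c^{-1}\xi(a)\ \ge\ \omega(a)\ \ge\ 1.$$
Equality holds throughout. Hence $W=\mathbb C$, all $\tau_i$ vanish, $\xi$ is trivial and $U'=1$.

The condition $U'=1$ means that for each $i$ there is exactly one $j=i^*$ with $V_{ij}\ne0$. Since $m_{ij}=m_{ji}$, the map $i\mapsto i^*$ is an involution. Moreover $M=M'$, and $\mu$ is an $(M\cap H)$-invariant form on $\sigma$.

The group $M\cap H$ is a product. Each pair $i\ne i^*$ contributes a copy of $\mathrm{GL}(V_{ii^*})$, embedded diagonally by means of $\delta$. Each $i=i^*$ contributes the centralizer of $\delta_i$. The proposition follows. ∎

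## 5. Discrete series

**Proposition 4.** *Let $\delta^2\in F^\times$ and $\mathrm{Trd}\,\delta=0$. A discrete series $\sigma$ of $G$ that is distinguished by the centralizer $H$ of $\delta$ has symplectic parameter.*

*Proof.* The central character of $\sigma$ is trivial. So $\sigma$ is unitary and $\det\phi_\sigma=1$.

If $F$ is archimedean, discrete series exist only for $n\le2$. Since $n$ is even, $\phi_\sigma$ takes values in $\mathrm{SL}_2(\mathbb C)=\mathrm{Sp}_2(\mathbb C)$.

Let $F$ be $p$-adic. By (D2)(a) we may assume that $m=2k$ and $H=\mathrm{GL}_k(D)\times\mathrm{GL}_k(D)$. By (D2)(b) it is enough to produce a Shalika functional. (For $D=F$ its existence is proved in [Ma].)

Let $U\simeq M_k(D)$ be the unipotent radical of the upper parabolic subgroup with Levi factor $H$. The $H$-orbits of characters of $U$ are indexed by their rank $j=0,\dots,k$. In blocks of sizes $(k-j,j,j,k-j)$, a representative is $\psi_j(x)=\psi(\mathrm{Trd}\,x_{23})$. Its stabilizer in $H$ is
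$$H_j=\left\{\begin{pmatrix}*&*&0&0\\0&g&0&0\\0&0&g&*\\0&0&0&*\end{pmatrix}\right\}.$$

By Mackey theory for the abelian group $U$ [BZ], the restriction $\sigma|_H$ has a finite filtration whose quotients are the unnormalized compact inductions $\mathrm{ind}_{H_j}^H(\sigma_{U,\psi_j})$. By Frobenius reciprocity, for some $j$ there is a nonzero form $\mu$ on $\sigma$ that transforms by $\psi_j$ under $U$ and by $\Delta_{H_j}$ under $H_j$.

Suppose $j<k$. Then $\mu$ is invariant under the unipotent radical of the parabolic subgroup $P'$ of type $(k-j,k+j)$. The element $a=\mathrm{diag}(t1_{k-j},1_{k+j})$ multiplies $\mu$ by
$$\Delta_{H_j}(a)=|t|_F^{d^2(k-j)j}<|t|_F^{d^2(k-j)(k+j)/2}=\Delta_{P'}(a)^{1/2}.$$
This contradicts (Ca). So $j=k$, and $\mu$ is a Shalika functional. ∎

## 6. Proof of Theorem A

Write $\pi=\sigma_1\times\dots\times\sigma_r$ and $\phi_i=\phi_{\sigma_i}$. Since $\pi$ is irreducible, its factors can be permuted. So Proposition 3 applies and gives an involution $i\mapsto i^*$.

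We first check that $L(\frac12,\phi_\pi)$ is finite, using two standard facts about local factors of general linear groups.

- If $L(s,\phi)$ has a pole at $\frac12$, then $L(s,\phi\otimes\phi)$ has a pole at $1$ [FSX, Proposition 1.8].
- If $\phi$ is the parameter of a generic representation, then $L(s,\phi\otimes\phi^\vee)$ has no pole at $1$ (see [GI, Appendix B]).

Suppose that some $L(s,\phi_i)$ has a pole at $\frac12$. Then $\sigma_i$ is not unitary, because tempered $L$-factors are holomorphic for $\mathrm{Re}\,s>0$. So its central character is nontrivial, and $i^*\ne i$. Thus $\phi_i\otimes\phi_i=\phi_i\otimes\phi_{i^*}^\vee$ is a summand of $\phi_\pi\otimes\phi_\pi^\vee$. As local $L$-factors have no zeros, this contradicts the two facts.

Theorem B now shows that $u$ acts on $\mathrm{Hom}_H(\pi,\mathbb C)$ by the sign $(-1)^m\gamma(\frac12,\phi_\pi,\psi)$.

**Part 1.** Each pair $i\ne i^*$ contributes the symplectic summand $\phi_i\oplus\phi_i^\vee$ to $\phi_\pi$. If $i=i^*$, then $\phi_i$ is symplectic by Proposition 4. So $\phi_\pi$ is symplectic.

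**Part 2.** By part 1, $\pi\simeq\pi^\vee$. Then (D1) gives $\dim\mathrm{Hom}_H(\pi,\mathbb C)=1$.

**Part 3.** Since $\phi_\pi$ is self-dual and $L(\frac12,\phi_\pi)$ is finite, $\gamma(\frac12,\phi_\pi,\psi)=\epsilon(\frac12,\phi_\pi,\psi)$. This value does not depend on $\psi$, because $\det\phi_\pi=1$. ∎
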